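\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BF}{\mathbf{BF}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Martingale Approximation of Skorohod Integral Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y_t=\delta(u\one_{[0,t]})$, $t\in[0,1]$, be a Skorohod integral process with respect to Brownian motion. Peccati, Thieullen and Tudor (2006) showed that, if $u\in\LL^{k,p}$ with $k\geq3$ and $p>2$, then $Y$ is a limit, in a quadratic variation norm, of sums of products of forward and backward martingales. We compute the exact distance from $Y$ to these sums, with no regularity assumption on $u$. It vanishes if, and only if, the quadratic variation of $Y$ converges in $L^1$ to $\int_0^1u_s^2ds$. We also characterize approximability in the uniform norm. Under a Besov condition on $u$, satisfied in $\LL^{k,2}$ for every real $k>1$, we show that $Y$ is the conditional expectation of a continuous martingale, and that the approximation holds uniformly and in $q$-variation for all $q>2$. This condition is optimal: in particular, for a generic $u\in\LL^{1,2}$, the process $Y$ is almost surely unbounded on every interval.

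\medskip
\textbf{Running title --} Sharp martingale approximation
\end{abstract}

\section{Introduction}

Let $X=\{X_t:t\in[0,1]\}$ be the coordinate Brownian motion on Wiener space $(\Omega,\F,\PP)$, and let $\delta$ be the associated Skorohod integral. We write $\LL^s$ for the class of $u\in L^2([0,1]\times\Omega)$ such that $u\one_{[0,t]}\in Dom(\delta)$ for all $t$. The objects of this paper are the \textit{Skorohod integral processes}
\begin{equation*}
Y^u_t=\delta(u\one_{[0,t]}),\qquad t\in[0,1],\quad u\in\LL^s .
\end{equation*}
These need not be martingales, but they can be compared with processes built from martingales. Put $\F_t=\sigma\{X_r:r\leq t\}$ and $\F_{t^c}=\sigma\{X_1-X_r:r\geq t\}$. Let $\BF$ be the linear span of the products
\begin{equation}
Z_t=M_tN_t,\qquad M_t=\E[H_1\mid\F_t],\quad N_t=\E[H_2\mid\F_{t^c}], \label{FB}
\end{equation}
where $H_1,H_2\in L^2(\PP)$ and $\E H_1=0$. For a process $G$ and a partition $\pi=\{0=t_0<\dots<t_m=1\}$ with mesh $|\pi|$, set
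\begin{equation*}
S_\pi(G)=\sum_{i=1}^m(G_{t_i}-G_{t_{i-1}})^2,\qquad V(G)=\sup_\pi\E S_\pi(G).
\end{equation*}
Building on Duc and Nualart (1990) and Tudor (2004), Peccati, Thieullen and Tudor (2006, Theorem 1) proved that $Y^u$ is a $V$-limit of elements of $\BF$ when $u\in\LL^{k,p}$, $k\geq3$, $p>2$. They also proved that every $V$-Cauchy sequence in $\BF$ converges to a Skorohod integral process (their Theorem 4; we use the numbering of the arXiv version). Peccati and Tudor (2005) gave a Poisson analogue. These results do not identify the closure of $\BF$, and they do not give convergence of sample paths.

Our aim is to settle both points. We first prove that, for \textit{every} $u\in\LL^s$,
\begin{equation}
\inf_{Z\in\BF}V(Y^u-Z)=\limsup_{|\pi|\to0}\E S_\pi(Y^u)-\E\int_0^1u_s^2\,ds. \label{dist}
\end{equation}
We then determine the regularity of $u$ needed for each kind of approximation. Let $J_n$ be the projection on the $n$th Wiener chaos, let $\|\cdot\|$ be the norm of $L^2([0,1]\times\Omega)$, and define
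\begin{equation*}
u^{[j]}=\sum_{2^j\leq n+1<2^{j+1}}J_nu,\qquad b_j(u)=2^{j/2}\|u^{[j]}\|,\qquad j\geq0 .
\end{equation*}
Fix nonnegative numbers $c_j$, and consider all $u\in\LL^s$ such that $b_j(u)\leq c_j$ for every $j$. We show that:
\begin{description}
\item[(A)] all the processes $Y^u$ are $V$-limits of elements of $\BF$ if, and only if, $\sum_jc_j^2<\infty$;
\item[(B)] all the processes $Y^u$ are limits of elements of $\BF$ in $L^2(\Omega;C[0,1])$ if, and only if, $\sum_jc_j<\infty$. When this series diverges, some of them are almost surely unbounded on every interval.
\end{description}
The condition $\sum_jb_j(u)^2<\infty$ defines $\LL^{1,2}$, and $\sum_jb_j(u)<\infty$ holds in $\LL^{k,2}$ for every real $k>1$. Thus one derivative is enough for the approximation theorem quoted above, and anything more than one on the Sobolev scale makes it pathwise.

Statement (B) also bears on the sample continuity of $Y^u$. The classical criteria require moments of order greater than two, either of $Du$ (Nualart and Pardoux (1988), Nualart (1995, Section 3.2)), or of $u$ together with second derivatives (Al\`os and Nualart (1997), Hu and Nualart (1998)). Integrands in a finite chaos were treated by Imkeller (1994); see also Barlow and Imkeller (1992) for irregular behavior of the paths. Our criterion involves only second moments. It covers all of $\LL^{2,2}$, although we do not claim that it contains the criteria based on higher moments. Discontinuous examples with $u\in\LL^s$ are classical, but we know of no earlier one with $u\in\LL^{1,2}$. An analogous endpoint failure for stochastic convolutions was recently obtained, by different methods, by Veraar and van Winden (2026).

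Three ideas are borrowed. The separation of long and short intervals in Section 3 is the one used to describe the closure of smooth paths in $p$-variation (see Friz and Victoir (2010, Chapter 5)). Lemma 6 is a form of the Gaussian integration by parts formula for the Mehler semigroup, and rests on the rotation argument of Maurey and Pisier (see Pisier (1986)). The ordering of the tree in Section 5 comes from the divergent rearrangements of Haar series due to Ul'yanov and Olevskii (see Olevskii (1975)).

The plan is as follows. Section 2 collects the facts we need from Malliavin calculus. In Section 3 we prove (\ref{dist}) and (A). In Section 4 we represent $Y^u$ as the projection of a martingale and obtain the pathwise approximation. Section 5 contains the construction that completes the proof of (B).

\section{Notation and preliminaries}

The material of this section can be found in Nualart (1995, Chapters 1 and 3). We write $X(h)$ for the Wiener integral of $h\in L^2([0,1])$. For an interval $I$, we set $X(I)=X(\one_I)$ and denote by $\F_I$ the $\sigma$-field generated by the increments of $X$ in $I$. The norm of $L^2(\PP)$ is $\|\cdot\|_2$. The operators
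\begin{equation*}
P_n=J_0+\dots+J_n,\qquad R_n=\mathrm{Id}-P_n,\qquad T_\rho=\sum_{n\geq0}\rho^nJ_n\quad(0<\rho<1)
\end{equation*}
act on a process at each fixed time. If $B$ is a Brownian motion independent of $X$, Mehler's formula reads $T_\rho F=\E[F(\rho X+\sqrt{1-\rho^2}B)\mid\F]$. For $u\in\LL^s$,
\begin{equation}
J_0Y^u=0,\qquad J_{n+1}Y^u=Y^{J_nu},\quad n\geq0. \label{comm}
\end{equation}

For real $k\geq1$, $\LL^{k,2}$ is the space with norm $\|u\|_{k,2}^2=\sum_n(n+1)^k\|J_nu\|^2$. For integer $k$ it coincides with $L^2([0,1];\mathbb{D}^{k,2})$, and contains $\LL^{k,p}=L^p([0,1];\mathbb{D}^{k,p})$ for $p\geq2$. We also introduce the Besov space
\begin{equation*}
\BB=\Big\{u:\|u\|_\BB:=\sum_{j\geq0}b_j(u)<\infty\Big\}.
\end{equation*}
Clearly $\sum_jb_j(u)^2\leq\|u\|_{1,2}^2\leq2\sum_jb_j(u)^2$. By the Cauchy--Schwarz inequality, $\LL^{k,2}\subset\BB\subset\LL^{1,2}$ for every $k>1$.

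If $u\in\LL^{1,2}$, then $u\in\LL^s$ and
\begin{equation}
\E\,\delta(u)^2=\|u\|^2+\E\int_0^1\!\!\int_0^1D_ru_s\,D_su_r\,dr\,ds\leq\|u\|_{1,2}^2 . \label{iso}
\end{equation}
Applying this to $u\one_I$, we see that $Y^u$ is continuous in $L^2(\PP)$ and that
\begin{equation}
V(Y^u)\leq\|u\|_{1,2}^2. \label{Vbound}
\end{equation}
Moreover (Nualart and Pardoux (1988); Nualart (1995, Theorem 3.2.1)), for $u\in\LL^{1,2}$,
\begin{equation}
S_\pi(Y^u)\longrightarrow\int_0^1u_s^2\,ds\quad\text{in }L^1(\PP),\text{ as }|\pi|\to0. \label{QV}
\end{equation}
For $F\in\mathbb{D}^{1,2}$ and deterministic $h$, we will use the formula
\begin{equation}
\delta(Fh)=FX(h)-\int_0^1h_sD_sF\,ds. \label{ip}
\end{equation}
Finally, $h_n$ is the $n$th Hermite polynomial, normalized so that $\E h_n(X_1)^2=1$. One has $h_n'=\sqrt n\,h_{n-1}$ and, for every unit vector $e\in L^2([0,1])$,
\begin{equation}
\delta\big(h_{n-1}(X(e))\,e\big)=\sqrt n\,h_n(X(e)). \label{herm}
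\end{equation}

\section{Skorohod integral processes and the closure of $\BF$}

Let $\mathcal{E}$ be the linear span of the \textit{elementary integrands}
\begin{equation}
u_s=\one_{I_0}(s)\,X(I_1)\cdots X(I_n), \label{elem}
\end{equation}
where $n\geq0$ and $I_0,\dots,I_n$ are pairwise disjoint intervals. The first result describes the Skorohod integral processes that can be reached from $\BF$.

\begin{theorem}
Let $u\in\LL^s$ and $Y=Y^u$. Then (\ref{dist}) holds, as an equality in $[0,+\infty]$. Moreover, the following conditions are equivalent:
\begin{description}
\item[(i)] there exist $Z^{(r)}\in\BF$ such that $V(Y-Z^{(r)})\to0$;
\item[(ii)] there exist $u^{(r)}\in\mathcal{E}$ such that $V(Y-Y^{u^{(r)}})\to0$;
\item[(iii)] $V(R_nY)\to0$ as $n\to\infty$;
\item[(iv)] $S_\pi(Y)\to\int_0^1u_s^2ds$ in $L^1(\PP)$ as $|\pi|\to0$.
\end{description}
They are satisfied whenever $u\in\LL^{1,2}$.
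\end{theorem}

Together with Theorem 4 of Peccati, Thieullen and Tudor (2006), this identifies the $V$-completion of $\BF$: it consists of the Skorohod integral processes satisfying (iv). The proof relies on two lemmas.

\begin{lemma}
If $u\in\mathcal{E}$, then $Y^u\in\BF$. The space $\mathcal{E}$ is dense in $\LL^{1,2}$ and in $\BB$.
\end{lemma}

\begin{proof}
For $u$ as in (\ref{elem}), formula (\ref{ip}) gives $Y^u_t=X(I_0\cap[0,t])\prod_{k=1}^nX(I_k)$. Split each $I_k$ at $t$ and expand the product:
\begin{equation*}
Y_t^u=\sum_{K\subset\{1,\dots,n\}}\ \prod_{k\in K\cup\{0\}}X(I_k\cap[0,t])\ \prod_{k\in\{1,\dots,n\}\setminus K}X(I_k\cap(t,1]).
\end{equation*}
Since the intervals are disjoint, the term indexed by $K$ is (\ref{FB}) with $H_1=\prod_{k\in K\cup\{0\}}X(I_k)$ and $H_2=\prod_{k\in\{1,\dots,n\}\setminus K}X(I_k)$.

Indicators of boxes with pairwise disjoint sides are total in $L^2([0,1]^{n+1})$. Hence the processes (\ref{elem}) of order $n$ are total in the range of $J_n$. On this range the norms $\|\cdot\|$, $\|\cdot\|_{1,2}$ and $\|\cdot\|_\BB$ are proportional. Since $P_nu\to u$ in each of the two spaces, the lemma follows.
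\end{proof}

\begin{lemma}
Let $Z$ be given by (\ref{FB}), with continuous versions of $M$ and $N$. Then
\begin{equation*}
V(Z)\leq4\|H_1\|_2^2\|H_2\|_2^2,\qquad\E\sup_tZ_t^2\leq16\|H_1\|_2^2\|H_2\|_2^2,
\end{equation*}
and $V(R_nZ)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $s<t$, write $Z_t-Z_s=(M_t-M_s)N_t+M_s(N_t-N_s)$. In each product the two factors are independent, so
\begin{equation*}
\E(Z_t-Z_s)^2\leq2\|H_2\|_2^2\,\E(M_t-M_s)^2+2\|H_1\|_2^2\,\E(N_t-N_s)^2 .
\end{equation*}
Summing over a partition gives the first bound.

For the second, fix a partition and put $A_i=\max_{l\leq i}M_{t_l}^2$ and $C_i=\max_{l\geq i}N_{t_l}^2$. As $A_0=0$ and $C$ is nonincreasing, $\max_iZ_{t_i}^2\leq\sum_i(A_i-A_{i-1})C_i$. The two factors of the $i$th term are measurable with respect to $\F_{t_i}$ and $\F_{t_i^c}$, hence independent. The expectation is therefore at most $\E A_m\,\E C_0$. We apply Doob's inequality twice and refine the partition.

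Finally, let $Z^L$ be obtained by replacing $H_1,H_2$ with $P_LH_1,P_LH_2$. By bilinearity and the first bound, $V(Z-Z^L)\to0$. For $n\geq2L$ we have $R_nZ^L=0$, so that $V(R_nZ)\leq V(Z-Z^L)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Note that $V^{1/2}$ is a seminorm and that $V(R_nY)$ is nonincreasing in $n$. Let $d\in[0,\infty]$ be its limit. For $Z\in\BF$,
\begin{equation*}
V(R_nY)^{1/2}\leq V(Y-Z)^{1/2}+V(R_nZ)^{1/2},
\end{equation*}
so $d\leq V(Y-Z)$ by Lemma 3. On the other hand, $P_nY=Y^{P_{n-1}u}$ is a $V$-limit of processes $Y^w$, $w\in\mathcal{E}$, by (\ref{Vbound}) and Lemma 2. Consequently
\begin{equation}
d=\inf_{Z\in\BF}V(Y-Z)=\inf_{w\in\mathcal{E}}V(Y-Y^w), \label{d}
\end{equation}
and (i), (ii), (iii) are equivalent.

Write $Q(G)=\limsup_{|\pi|\to0}\E S_\pi(G)$ and $\Delta=Q(Y)-\|u\|^2$. By orthogonality, $\E S_\pi(Y)=\E S_\pi(P_nY)+\E S_\pi(R_nY)$. Thus (\ref{QV}) yields
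\begin{equation*}
Q(R_nY)=Q(Y)-\|P_{n-1}u\|^2\ \downarrow\ \Delta .
\end{equation*}
Since $Q\leq V$, we obtain $0\leq\Delta\leq d$.

To prove that $d\leq\Delta$, we may assume $\Delta<\infty$. Given $\varepsilon>0$, choose $L$ and $\eta>0$ such that $G=R_LY$ satisfies
\begin{equation}
\E S_\pi(G)\leq\Delta+\varepsilon\quad\text{whenever }|\pi|\leq\eta. \label{small}
\end{equation}
We claim that $G$ is continuous in $L^2(\PP)$. By (\ref{small}), $\sum_i\|G_{s_{i+1}}-G_{s_i}\|_2^2<\infty$ for every monotone sequence $(s_i)$. The Cauchy criterion then shows that $G$ has one-sided limits in $L^2(\PP)$ at each point $t$. Every $J_nG$ is continuous in $L^2(\PP)$, so these limits have the same chaos expansion as $G_t$. This proves the claim, and Dini's theorem gives $\sup_t\|R_nG_t\|_2\to0$.

Now take $n\geq L$, so that $R_nY=R_nG$, and let $\pi$ be any partition. Its intervals of length at most $\eta$ belong to a partition of mesh at most $\eta$. They therefore contribute at most $\Delta+\varepsilon$ to $\E S_\pi(R_nY)$. There are at most $1/\eta$ other intervals, whence
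\begin{equation*}
V(R_nY)\leq\Delta+\varepsilon+4\eta^{-1}\sup_t\|R_nG_t\|_2^2 .
\end{equation*}
Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $d\leq\Delta$. With (\ref{d}), this proves (\ref{dist}).

In particular, (iv) implies (i). Conversely, by the triangle inequality in Euclidean space,
\begin{equation*}
\big\|S_\pi(Y)^{1/2}-S_\pi(P_nY)^{1/2}\big\|_2\leq V(R_nY)^{1/2}\quad\text{for every }\pi .
\end{equation*}
By (\ref{QV}), $S_\pi(P_nY)^{1/2}\to(\int_0^1(P_{n-1}u_s)^2ds)^{1/2}$ in $L^2(\PP)$ as $|\pi|\to0$. Under (iii), it follows that $S_\pi(Y)^{1/2}\to(\int_0^1u_s^2ds)^{1/2}$ in $L^2(\PP)$, which implies (iv). The last assertion of the theorem is (\ref{QV}).
\end{proof}

\textbf{Remark --} Theorem 1 of Peccati, Thieullen and Tudor (2006) also provides an It\^o--Skorohod representation of the approximating processes. This feature is retained here. Elementary integrands belong to every $\LL^{k,p}$, so Proposition 1 of Tudor (2004) gives $Y^{u^{(r)}}_t=\int_0^t\E[v_s^{(r)}\mid\F_s\vee\F_{t^c}]\,dX_s$, with $v^{(r)}$ in every $\LL^{k,p}$.

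\bigskip

The next result completes the proof of (A). It also shows that $V(Y^u)<\infty$ is not sufficient for approximability.

\begin{proposition}
If $\sum_jc_j^2=\infty$, there exists $u\in\LL^s$ such that $b_j(u)\leq c_j$ for every $j$, $V(Y^u)<\infty$, and $\inf_{Z\in\BF}V(Y^u-Z)=1$.
\end{proposition}

\begin{proof}
Choose disjoint finite sets of indices $K_l$, $l\geq1$, and numbers $a_j\in[0,c_j]$ such that $\sum_{j\in K_l}a_j^2=1$ for every $l$. Let $(e_l)$ be an orthonormal basis of $L^2([0,1])$, and set
\begin{equation*}
u_s=\sum_{l\geq1}\sum_{j\in K_l}a_j2^{-j/2}\,e_l(s)\,h_{2^j-1}(X_1),\qquad\beta_l=\sum_{j\in K_l}a_j^22^{-j}.
\end{equation*}
Then $\|u\|^2=\sum_l\beta_l\leq2$, $b_j(u)=a_j$ for $j\in\bigcup_lK_l$, and the other blocks vanish. For an interval $I$ and $j\in K_l$, formula (\ref{iso}) gives
\begin{equation*}
\E\,\delta(u^{[j]}\one_I)^2=a_j^2\Big[2^{-j}\int_Ie_l^2+(1-2^{-j})\Big(\int_Ie_l\Big)^2\Big].
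\end{equation*}
These integrals lie in distinct chaoses. By Parseval's identity, the sum of their variances is
\begin{equation*}
\|u\one_I\|^2+|I|-\sum_l\beta_l\Big(\int_Ie_l\Big)^2<\infty .
\end{equation*}
As $\delta$ is closed, $u\in\LL^s$, and this sum equals $\E\,\delta(u\one_I)^2$. Since $(\int_Ie_l)^2\leq|I|\int_Ie_l^2$, we deduce that
\begin{equation*}
1+(1-|\pi|)\|u\|^2\leq\E S_\pi(Y^u)\leq1+\|u\|^2 ,
\end{equation*}
and (\ref{dist}) gives the conclusion.
\end{proof}

\section{Skorohod integrals as projections of martingales}

Call a lower semicontinuous seminorm $\NN:C[0,1]\to[0,\infty]$ \textit{admissible} if $\E\,\NN(X)^2<\infty$ and $\NN(f\circ a)\leq\NN(f)$ for every continuous nondecreasing $a:[0,1]\to[0,1]$. The uniform norm is admissible. So is the $q$-variation $\sup_\pi(\sum_i|f(t_i)-f(t_{i-1})|^q)^{1/q}$ for $q>2$, since it is dominated by the H\"older seminorm of order $1/q$. For $u\in\BB$, the paths of $Y^u$ turn out to be as regular as Brownian paths in every such seminorm.

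\begin{theorem}
Let $u\in\BB$. Then:
\begin{description}
\item[(i)] on an extension of $(\Omega,\F,\PP)$ there exist a Brownian motion $W$ and a process $\phi$ independent of $W$, such that $\E\int_0^1\phi_s^2ds\leq6\|u\|_\BB^2$ and
\begin{equation*}
Y^u_t=\E\Big[\int_0^t\phi_s\,dW_s\ \Big|\ \F\Big],\qquad t\in[0,1];
\end{equation*}
\item[(ii)] $Y^u$ has a continuous version and, for every admissible $\NN$,
\begin{equation*}
\E\,\NN(Y^u)^2\leq6\,\E\,\NN(X)^2\,\|u\|_\BB^2 ;
\end{equation*}
in particular,
\begin{equation}
\big\|\sup_t|Y^u_t|\,\big\|_2\leq5\|u\|_\BB; \label{max}
\end{equation}
\item[(iii)] there exist $u^{(r)}\in\mathcal{E}$ such that the processes $Z^{(r)}=Y^{u^{(r)}}\in\BF$ satisfy, for every admissible $\NN$,
\begin{equation*}
V(Y^u-Z^{(r)})+\E\,\NN(Y^u-Z^{(r)})^2\longrightarrow0 .
\end{equation*}
\end{description}
\end{theorem}

We begin with an identity for smoothed integrands. From now on, $B$ is a Brownian motion independent of $X$.

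\begin{lemma}
Let $\rho,\sigma\in(0,1)$ with $\rho^2+\sigma^2=1$, and consider the independent Brownian motions $X'=\rho X+\sigma B$ and $W=\sigma X-\rho B$. For every $w\in L^2([0,1]\times\Omega)$ and every $t$,
\begin{equation*}
\E\Big[\int_0^tw_s(X')\,dW_s\ \Big|\ \F\Big]=\sigma\,\delta(\one_{[0,t]}T_\rho w).
\end{equation*}
\end{lemma}

\begin{proof}
Note that $T_\rho w\in\LL^{1,2}$. For $h\in L^2([0,1])$ put $\Psi_X(h)=\exp(X(h)-\frac12\int_0^1h^2)$. Since $X=\rho X'+\sigma W$, we have $\Psi_X(h)=\Psi_{X'}(\rho h)\Psi_W(\sigma h)$. Integrating first with respect to $W$, we find
\begin{eqnarray*}
\E\Big[\Psi_X(h)\int_0^tw_s(X')\,dW_s\Big]&=&\sigma\int_0^th_s\,\E[w_s\Psi_X(\rho h)]\,ds\\
&=&\sigma\int_0^th_s\,\E[(T_\rho w_s)\Psi_X(h)]\,ds\\
&=&\sigma\,\E[\Psi_X(h)\,\delta(\one_{[0,t]}T_\rho w)].
\end{eqnarray*}
Here we used $T_\rho\Psi_X(h)=\Psi_X(\rho h)$, the symmetry of $T_\rho$, and $D\Psi_X(h)=h\Psi_X(h)$. The variables $\Psi_X(h)$ are total in $L^2(\PP)$, so the lemma is proved.
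\end{proof}

\begin{proof}[Proof of Theorem 5]
We may assume $u\neq0$. Define $\sigma_j,\rho_j>0$ by $\sigma_j^2=2^{-j-1}=1-\rho_j^2$, and put
\begin{equation*}
w^j=\sigma_j^{-1}\sum_{2^j\leq n+1<2^{j+1}}\rho_j^{-n}J_nu .
\end{equation*}
Then $\sigma_jT_{\rho_j}w^j=u^{[j]}$. With $m=2^{j+1}$, every $n$ in the sum satisfies $\rho_j^{-2n}\leq(1-1/m)^{-(m-1)}\leq3$. Hence $\|w^j\|^2\leq6b_j(u)^2$.

Let $\kappa$ be independent of $(X,B)$, with $\PP(\kappa=j)=p_j:=b_j(u)/\|u\|_\BB$. Set
\begin{equation*}
X'=\rho_\kappa X+\sigma_\kappa B,\qquad W=\sigma_\kappa X-\rho_\kappa B,\qquad\phi_s=p_\kappa^{-1}w^\kappa_s(X').
\end{equation*}
Given $\kappa$, the pair $(X',W)$ is a standard planar Brownian motion. Thus $W$ is a Brownian motion independent of $(\kappa,X')$, and hence of $\phi$. Moreover,
\begin{equation*}
\E\int_0^1\phi_s^2\,ds=\sum_{j:\,p_j>0}\frac{\|w^j\|^2}{p_j}\leq6\|u\|_\BB^2 .
\end{equation*}
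Let $U_t=\int_0^t\phi_sdW_s$. By Lemma 6, $\E[U_t\one_{\{\kappa=j\}}\mid\F]=Y_t^{u^{[j]}}$ for every $j$. Summing over $j$ in $L^2(\PP)$ gives (i).

By Doob's inequality, $U$ is a square integrable random element of $C[0,1]$. Its conditional expectation given $\F$, taken in that Banach space, is a continuous version of $Y^u$. Jensen's inequality gives $\E\,\NN(Y^u)^2\leq\E\,\NN(U)^2$. Put $A_t=\int_0^t\phi_s^2ds$. Conditionally on $\phi$, and on $\{A_1>0\}$, the process $U$ has the law of $t\mapsto A_1^{1/2}\beta_{A_t/A_1}$, where $\beta$ is a Brownian motion. Admissibility yields $\E\,\NN(U)^2\leq\E A_1\,\E\,\NN(X)^2$. This proves (ii), and (\ref{max}) follows from $\E\sup_tX_t^2\leq4$.

For (iii), use Lemma 2 to choose $u^{(r)}\in\mathcal{E}$ converging to $u$ in $\BB$. Then apply (\ref{Vbound}) and (ii) to $u-u^{(r)}$.
\end{proof}

We can now characterize uniform approximability, again with no regularity assumption on the integrand.

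\begin{theorem}
Let $u\in\LL^s$. Then $Y=Y^u$ is a limit of elements of $\BF$ in $L^2(\Omega;C[0,1])$ if, and only if, it has a continuous version with $\E\sup_tY_t^2<\infty$. If, in addition, the conditions of Theorem 1 hold, a single sequence in $\BF$ converges to $Y$ both in this sense and with respect to $V$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma 3. For sufficiency, observe that Mehler's formula extends $T_\rho$ to a contraction of $L^2(\Omega;C[0,1])$. As $\rho\uparrow1$, this extension converges to the identity on finite sums $\sum_iF_if_i$ with $F_i\in L^2(\PP)$ and $f_i\in C[0,1]$. By density it converges on the whole space, so $\E\sup_t|Y_t-T_\rho Y_t|^2\to0$.

By (\ref{comm}), $T_\rho Y=Y^{\rho T_\rho u}$. The integrand $\rho T_\rho u$ belongs to $\BB$, because $b_j(\rho T_\rho u)\leq2^{j/2}\rho^{2^j}\|u\|$. Theorem 5-(iii) therefore approximates each $T_\rho Y$ in both senses.

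Finally, under Theorem 1-(iii) we have $V(Y)<\infty$, and for every $n$
\begin{equation*}
V(Y-T_\rho Y)\leq(1-\rho^n)^2V(Y)+V(R_nY).
\end{equation*}
Hence $V(Y-T_\rho Y)\to0$ as $\rho\uparrow1$, and a diagonal choice gives the required sequence.
\end{proof}

\section{Skorohod integral processes with unbounded paths}

We now show that the summability condition defining $\BB$ cannot be relaxed. For a sequence $c_j\in[0,+\infty]$, let
\begin{equation*}
\mathbb{K}_c=\{u\in\LL^{1,2}:b_j(u)\leq c_j\text{ for every }j\}.
\end{equation*}
This is a closed subset of $\LL^{1,2}$, and it is the whole space when all the $c_j$ are infinite. By a \textit{rational interval} we mean a subinterval of $[0,1]$ with distinct rational endpoints.

\begin{theorem}
Suppose that $\sum_jc_j=\infty$. Then, for every $u$ in a dense $G_\delta$ subset of $\mathbb{K}_c$, almost surely
\begin{equation*}
\sup_{t\in I\cap\QQ}|Y^u_t|=+\infty\quad\text{for every rational interval }I.
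\end{equation*}
In particular, such a process $Y^u$ has no continuous version. It is a $V$-limit of elements of $\BF$, but not a uniform limit of such elements, even in probability.
\end{theorem}

The construction attaches an oscillating function of a Brownian increment to each node of a binary tree. The signs of these functions select a branch. The nodes are arranged in time so that, at a suitable random instant, $Y^u$ has collected exactly the positive terms along that branch. Frequencies grow with depth, which makes the dependence of a node on its ancestors cheap in terms of chaos order. The following estimate quantifies this last point.

\begin{lemma}
Let $\xi,\xi'$ be jointly Gaussian standard variables with correlation $\rho\in[0,1)$, and let $\lambda\geq1$. Then
\begin{equation*}
\PP\big(\operatorname{sign}\sin(\lambda\xi)\neq\operatorname{sign}\sin(\lambda\xi')\big)\leq3\lambda\sqrt{1-\rho}.
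\end{equation*}
\end{lemma}

\begin{proof}
The variables $S=(\xi+\xi')/2$ and $R=(\xi-\xi')/2$ are independent, with variances $(1+\rho)/2$ and $(1-\rho)/2$. If the signs differ, $S$ lies within distance $|R|$ of $(\pi/\lambda)\mathbb{Z}$. The density $f$ of $S$ is unimodal and bounded by $\pi^{-1/2}$. Comparison with its integral gives, for every $x$,
\begin{equation*}
\sum_{l\in\mathbb{Z}}f(x+l\pi/\lambda)\leq\lambda/\pi+2\pi^{-1/2}\leq2\lambda .
\end{equation*}
Conditioning on $R$, we bound the probability by $4\lambda\,\E|R|\leq3\lambda\sqrt{1-\rho}$.
\end{proof}

\begin{lemma}
Let $I$ be a rational interval. Let $j_1,\dots,j_m$ be integers with $j_1\geq16$ and $j_{k+1}-j_k\geq16$, and let $a_1,\dots,a_m\geq0$ have sum $A>0$. There exists a process $u$, vanishing outside $I$, such that:
\begin{description}
\item[(i)] $b_{j_k}(u)\leq a_k$ for $k=1,\dots,m$, and $b_j(u)=0$ for all other $j$;
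\item[(ii)] $Y^u_t$ is $\F_I$-measurable for every $t$;
\item[(iii)] $\PP\big(\sup_{t\in I\cap\QQ}Y^u_t>A/20\big)\geq10^{-4}$.
\end{description}
\end{lemma}

\begin{proof}
\textit{Step 1: the tree.} For $k=1,\dots,m$, let $\mathcal{W}_k=\{-1,1\}^{k-1}$, so that $\mathcal{W}_1$ contains only the empty word. To a finite word $\alpha$ associate the number $x_\alpha=\sum_i\alpha_i2^{-i}$. Distinct words give distinct numbers. Divide $I$ into $2^m-1$ intervals $I_\alpha$ of equal length, indexed by $\alpha\in\bigcup_k\mathcal{W}_k$ and placed from left to right in the order of the $x_\alpha$. Put $e_\alpha=|I_\alpha|^{-1/2}\one_{I_\alpha}$ and $\xi_\alpha=X(e_\alpha)$. The $\xi_\alpha$ are independent standard Gaussian variables. Define
\begin{equation*}
n_k=2^{j_k},\qquad\lambda_k=(5n_k/4)^{1/2},\qquad g_\alpha=\sin(\lambda_k\xi_\alpha)\quad(\alpha\in\mathcal{W}_k).
\end{equation*}

A random word $\gamma\in\{-1,1\}^m$ is defined almost surely by the recursion $\gamma_k=\operatorname{sign}g_{(\gamma_1,\dots,\gamma_{k-1})}$. Let $\tau$ be the right endpoint of the last interval $I_\alpha$ such that $x_\alpha<x_\gamma$, or the left endpoint of $I$ if there is none. Then $\tau$ takes finitely many values, all rational.

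Let $E_\alpha$ be the event that $\gamma$ begins with $\alpha$. Let $C_\alpha$ be the event that $\gamma$ does not begin with $\alpha$, and has the letter $+1$ at the first place where they differ. Both events depend only on the $\xi_\beta$ with $\beta$ a strict prefix of $\alpha$. For each $k$, the events $E_\alpha$, $\alpha\in\mathcal{W}_k$, form a partition of $\Omega$ up to a null set. Moreover,
\begin{equation}
\one_{\{x_\alpha<x_\gamma\}}=\one_{C_\alpha}+\one_{E_\alpha}\one_{\{g_\alpha>0\}}. \label{order}
\end{equation}

\textit{Step 2: the integrand.} For $\alpha\in\mathcal{W}_k$, expand $g_\alpha=\sum_n\theta_{k,n}h_n(\xi_\alpha)$. By the generating function of the Hermite polynomials, $\theta_{k,n}^2=\exp(-\lambda_k^2)\lambda_k^{2n}/n!$ for odd $n$, and $\theta_{k,n}=0$ for even $n$. Set
\begin{equation*}
G_\alpha=\sum_{n=n_k}^{3n_k/2}\theta_{k,n}h_n(\xi_\alpha),\qquad
\Gamma_\alpha=\sum_{n=n_k}^{3n_k/2}\frac{\theta_{k,n}}{\sqrt n}h_{n-1}(\xi_\alpha),\qquad
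F_\alpha=P_{n_k/2-1}\one_{E_\alpha},
\end{equation*}
and define
\begin{equation*}
u^k=\sum_{\alpha\in\mathcal{W}_k}F_\alpha\Gamma_\alpha e_\alpha,\qquad u=\sum_{k=1}^ma_ku^k .
\end{equation*}
The variable $F_\alpha$ is a polynomial in the $\xi_\beta$ with $\beta$ a strict prefix of $\alpha$. It is thus independent of $\xi_\alpha$, and the chaos orders occurring in $F_\alpha\Gamma_\alpha$ lie between $n_k-1$ and $2n_k-2$. In other words, $u^k$ lies in the block of index $j_k$. Since $\E\Gamma_\alpha^2\leq1/n_k$,
\begin{equation*}
b_{j_k}(u^k)^2=n_k\sum_{\alpha\in\mathcal{W}_k}\E F_\alpha^2\,\E\Gamma_\alpha^2\leq\sum_{\alpha\in\mathcal{W}_k}\PP(E_\alpha)=1 .
\end{equation*}
This proves (i), and (ii) is clear from (\ref{ip}).

As $DF_\alpha$ vanishes on $I_\alpha$, formulae (\ref{ip}) and (\ref{herm}) give $\delta(F_\alpha\Gamma_\alpha e_\alpha)=F_\alpha G_\alpha$. Evaluating $Y^{u^k}$ at each of the possible values of $\tau$, we obtain
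\begin{equation*}
Y^{u^k}_\tau=\sum_{\alpha\in\mathcal{W}_k}\one_{\{x_\alpha<x_\gamma\}}F_\alpha G_\alpha .
\end{equation*}
Now use (\ref{order}), independence, and the identities $\E G_\alpha=0$ and $\E[\one_{E_\alpha}F_\alpha]=\E F_\alpha^2$. They yield
\begin{equation}
\E Y^{u^k}_\tau=\sum_{\alpha\in\mathcal{W}_k}\E F_\alpha^2\ \E[G_\alpha\one_{\{g_\alpha>0\}}]. \label{mean}
\end{equation}

\textit{Step 3: two lower bounds.} Chebyshev's inequality for the Poisson law of mean $\lambda_k^2$ gives
\begin{equation*}
\|g_\alpha-G_\alpha\|_2^2\leq\frac{\lambda_k^2}{(n_k/4)^2}=\frac{20}{n_k}.
\end{equation*}
The variable $g_\alpha$ is symmetric and bounded by $1$, so $\E g_\alpha^+\geq\frac12\E g_\alpha^2=\frac14(1-\exp(-2\lambda_k^2))$. Since $n_k\geq2^{16}$,
\begin{equation}
\E[G_\alpha\one_{\{g_\alpha>0\}}]\geq\tfrac14\big(1-\exp(-2\lambda_k^2)\big)-(20/n_k)^{1/2}\geq\tfrac15 . \label{low1}
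\end{equation}

Next, fix $k$ and put $\rho=1-2/n_k$. Let $\xi'_\alpha$ and $\gamma'$ be constructed from $X'=\rho X+\sqrt{1-\rho^2}B$ as $\xi_\alpha$ and $\gamma$ are from $X$. For $\beta\in\mathcal{W}_i$, the event that both $\gamma$ and $\gamma'$ begin with $\beta$ is independent of $(\xi_\beta,\xi'_\beta)$. By Lemma 9, the probability that $\gamma$ and $\gamma'$ first differ at a given place $i<k$ is therefore at most
\begin{equation*}
3\lambda_i(2/n_k)^{1/2}\leq5(n_i/n_k)^{1/2}\leq5\cdot2^{-8(k-i)} .
\end{equation*}
By Mehler's formula,
\begin{equation*}
\sum_{\alpha\in\mathcal{W}_k}\E[\one_{E_\alpha}T_\rho\one_{E_\alpha}]=\PP(\gamma_i=\gamma'_i\text{ for all }i<k)\geq1-\frac5{255}>0.98 .
\end{equation*}
On the other hand, the chaos expansion gives
\begin{equation*}
\E[\one_{E_\alpha}T_\rho\one_{E_\alpha}]\leq\E F_\alpha^2+\rho^{n_k/2}\PP(E_\alpha),
\end{equation*}
and $\rho^{n_k/2}\leq\exp(-1)<0.37$. It follows that
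\begin{equation}
\sum_{\alpha\in\mathcal{W}_k}\E F_\alpha^2\geq\tfrac12 . \label{low2}
\end{equation}

\textit{Step 4: conclusion.} Relations (\ref{mean})--(\ref{low2}) give $\E Y^u_\tau\geq A/10$, whereas (i) and (\ref{max}) give $\|Y^u_\tau\|_2\leq5A$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\frac A{10}\leq\frac A{20}+5A\,\PP(Y^u_\tau>A/20)^{1/2},
\end{equation*}
and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem 8]
Fix a rational interval $I$ and an integer $j_0\geq16$. We first construct $w\in\mathbb{K}_c$ such that $w^{[j]}=0$ for $j<j_0$ and $Y^w$ is almost surely unbounded on $I\cap\QQ$.

Put $\bar c_j=\min(c_j,1)$. The series $\sum_{j\geq j_0}\bar c_j$ diverges along some residue class modulo $16$. Within this class, choose disjoint finite sets $K_l$, $l\geq1$, of indices $j\geq j_0$ such that $s_l:=\sum_{j\in K_l}\bar c_j\geq l^4$. For $j\in K_l$, set $a_j=l\bar c_j/s_l$. Then
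\begin{equation*}
a_j\leq c_j,\qquad\sum_{j\in K_l}a_j=l,\qquad\sum_{j\in K_l}a_j^2\leq l^{-2}.
\end{equation*}
Take disjoint rational intervals $I_l\subset I$, with left endpoints $t_l$. Let $w_l$ be the process given by Lemma 10 for the interval $I_l$, the indices in $K_l$ and the weights $a_j$. The $w_l$ occupy different blocks, so $w=\sum_lw_l$ converges in $\LL^{1,2}$ and belongs to $\mathbb{K}_c$. For $t\in I_l$ we have $Y^w_t-Y^w_{t_l}=Y_t^{w_l}$. The events
\begin{equation*}
\Big\{\sup_{t\in I_l\cap\QQ}(Y^w_t-Y^w_{t_l})>l/20\Big\},\qquad l\geq1,
\end{equation*}
are therefore independent, and each has probability at least $10^{-4}$. By the Borel--Cantelli lemma, infinitely many of them occur almost surely. Thus $w$ has the required property.

Now, for a rational interval $I$ and an integer $L\geq1$, define
\begin{equation*}
O_{I,L}=\Big\{u\in\mathbb{K}_c:\PP\Big(\sup_{t\in I\cap\QQ}|Y^u_t|>L\Big)>1-\frac1L\Big\}.
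\end{equation*}
This set is open in $\mathbb{K}_c$. Indeed, if the inequality holds for $u$, it already holds with $I\cap\QQ$ replaced by some finite subset, and each map $u\mapsto Y^u_t$ is continuous from $\LL^{1,2}$ to $L^2(\PP)$.

It is also dense. Given $u\in\mathbb{K}_c$, the truncation $\bar u=\sum_{j<j_0}u^{[j]}$ is close to $u$ for large $j_0$, and $Y^{\bar u}$ has continuous paths by Theorem 5. With $w$ as above, $\bar u+\varepsilon w$ belongs to $O_{I,L}$ for every $\varepsilon\in(0,1]$.

By Baire's theorem, the countable intersection $\bigcap_{I,L}O_{I,L}$ is a dense $G_\delta$ subset of $\mathbb{K}_c$, and its elements have the stated unboundedness property. The last assertions follow from Theorem 1 and from the continuity of the elements of $\BF$.
\end{proof}

Theorems 5 and 8 together prove (B).

\bigskip

\textbf{Example --} For $\beta\geq0$, consider the integrands such that
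\begin{equation*}
\sum_{n\geq0}(n+1)\big(\log(n+2)\big)^\beta\|J_nu\|^2<\infty ,
\end{equation*}
or equivalently $\sum_j(j+1)^\beta b_j(u)^2<\infty$. For all of them, $Y^u$ is a $V$-limit of elements of $\BF$. If $\beta>1$, they belong to $\BB$ by the Cauchy--Schwarz inequality. Then $Y^u$ is continuous, and the approximation also holds uniformly and in $q$-variation for every $q>2$. If $\beta\leq1$, Theorem 8 with $c_j=((j+2)\log(j+2))^{-1}$ provides such an integrand for which $Y^u$ is almost surely unbounded on every interval.

\end{document}
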